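# A short proof of the prolongation and realization theorems for D(2,1;a)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Escofet, Kruglikov and The determined, case by case, which Tanaka–Weisfeiler prolongations recover $D(2,1;a)$, and realized this Lie superalgebra as the symmetry algebra of six supergeometries. We derive both theorems from one elementary lemma about one nilpotent subalgebra. The lemma does not involve the grading, and no prolongation is computed. The order of the required structure reduction is a linear function of the grading element.

## 1. Introduction

### Known results

Let $\mathfrak g=D(2,1;a)$ with $a\in\mathbb C\setminus\{0,-1\}$. Escofet, Kruglikov and The [EKT, Theorem 1.1] showed that $\mathfrak g$ has six types of parabolic gradings. For each type they found the least $k$ for which the prolongation $\operatorname{pr}(\mathfrak g_{\le k})$ equals $\mathfrak g$. The depth-one case is due to Poletaeva [P]. They then realized $\mathfrak g$ as the full symmetry algebra of six geometries [EKT, Theorem 1.2]. The analogous result for simple Lie algebras is Yamaguchi's theorem [Y].

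The proof in [EKT] treats each grading separately and solves the prolongation equations degree by degree (§3 and Appendix B). Two of the strict inclusions come from twistor correspondences. The two cone geometries are handled through indecomposable representations of $\mathfrak{sl}(2|1)$ and $\mathfrak{gl}(1|1)$. I know of no other proof covering all six cases; the recent paper [LL] quotes the result from [EKT].

### What is new

Theorems A and B below contain Theorems 1.1 and 1.2 of [EKT], for every $a$. The main contribution is the proof. Lemma 1 and Proposition 2 replace all the prolongation computations, and each geometric verification then takes a few lines.

The argument also gives the following.

* A single criterion covers all six gradings: $\operatorname{pr}(\mathfrak g_{\le k})=\mathfrak g$ if and only if $k\ge z_1-z_2-z_3$, where $(z_1,z_2,z_3)$ is the grading element.
* Every transitive graded algebra with the same negative part that properly contains $\mathfrak g$ is infinite-dimensional.
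* On the compact flag supermanifold, the global symmetries of the distribution alone already form $\mathfrak g$.
* The assumption $\mathfrak g\not\cong\mathfrak{osp}(4|2)$, made in [EKT, §4.4] for one of the cones, is not needed.

No result of [EKT] is used. We take as known the construction and simplicity of $\mathfrak g$ [K, S], the definitions of prolongations and frame bundles [T, Z, KST], and textbook facts. The Spencer cohomology tables and the explicit descriptions by vector fields in [EKT] are not part of the two theorems and are not rederived.

Three ideas are borrowed. Studying a prolongation through lowest weights of first cohomology goes back to [Y]. Step 1 of Lemma 1 is a hand computation of the homology of a square-zero odd element, as in [DS]. The case $d=1$ of Proposition 2 uses an odd reflection in the sense of Serganova [Se].

## 2. The six gradings

### The algebra

Let $s=(s_1,s_2,s_3)$ be nonzero complex numbers with sum zero. The simple Lie superalgebra $\mathfrak g=\Gamma(s)=D(2,1;s_3/s_2)$ has
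$$\mathfrak g_{\bar0}=\mathfrak{sl}_2\oplus\mathfrak{sl}_2\oplus\mathfrak{sl}_2,\qquad \mathfrak g_{\bar1}=\mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^2 .$$
Let $X_i,H_i,Y_i$ be the standard basis of the $i$-th copy of $\mathfrak{sl}_2$. Let $x,y$ be the standard basis of $\mathbb C^2$, with $Yx=y$, and let $\eta$ be the skew form with $\eta(x,y)=1$. We omit tensor signs. The odd bracket is
$$[u_1u_2u_3,\;v_1v_2v_3]=\sum_i s_i\,\varphi_i(u_iv_i)\prod_{j\ne i}\eta(u_j,v_j),\tag{1}$$
where $\varphi_i$ sends $x^2,\,xy,\,y^2\in S^2\mathbb C^2$ to $X_i,\,-\tfrac12H_i,\,-Y_i$.

Let $\mathfrak h=\langle H_1,H_2,H_3\rangle$, with dual basis $\varepsilon_1,\varepsilon_2,\varepsilon_3$. The set of roots is
$$\Delta=\{\pm2\varepsilon_i\}\cup\{\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3\}.$$
Write $\mathfrak g^\mu$ for the weight space of weight $\mu$. We need three facts.

**(R1)** If $\alpha,\beta\in\Delta$ and $\alpha+\beta\in\Delta\cup\{0\}$, then $[\mathfrak g^\alpha,\mathfrak g^\beta]\ne0$. This is clear if one root is even, and follows from (1) if both are odd.

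**(R2)** If $\gamma$ is an odd root and $\delta\in\Delta$, then one of $\delta\pm\gamma$ lies in $\Delta\cup\{0\}$. This is clear for even $\delta$. An odd $\delta$ differs from one of $\pm\gamma$ in at most one coordinate.

**(Iso)** If $\Gamma(s')\cong\Gamma(s)$, then $s'$ is proportional to a permutation of $s$. The image of $SL_2^3$ has finite index in $\operatorname{Aut}\mathfrak g$. Indeed, after composing an isomorphism with a permutation of the factors and an element of $SL_2^3$, we may assume it is the identity on the even part. By Schur's lemma it is then a scalar on the odd part, and (1) gives both claims.

The following three odd roots will be important:
$$\gamma_1=\varepsilon_1-\varepsilon_2-\varepsilon_3,\qquad\gamma_2=-\varepsilon_1+\varepsilon_2-\varepsilon_3,\qquad\gamma_3=-\varepsilon_1-\varepsilon_2+\varepsilon_3 .$$

### Parabolics and prolongations

Choose a system of simple roots and cross a nonempty subset of it. The *grading element* $Z=\sum z_iH_i$ takes the value $1$ on the crossed roots and $0$ on the other simple roots. Let $\mathfrak g_j$ be the $j$-eigenspace of $\operatorname{ad}Z$, and put $\mathfrak p=\mathfrak g_{\ge0}$ and $\mathfrak m=\mathfrak g_{<0}$. By (R1) and induction on the height of a root, $\mathfrak g_{-1}$ generates $\mathfrak m$, and every proper subalgebra containing a Borel subalgebra is such a *parabolic* $\mathfrak p$.

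A *transitive extension* of $\mathfrak m$ is a $\mathbb Z$-graded Lie superalgebra $L$ with $L_{<0}=\mathfrak m$ in which no nonzero element of degree $\ge0$ commutes with $\mathfrak m$. The algebra $\mathfrak g$ is one, since such an element would generate an ideal contained in $\mathfrak p$.

For $k\ge-1$, the *prolongation* $\operatorname{pr}(\mathfrak g_{\le k})$ is the maximal transitive extension that agrees with $\mathfrak g$ in degrees $\le k$; every other such extension embeds in it. For $k=-1$ and $k=0$ it is written $\operatorname{pr}(\mathfrak m)$ and $\operatorname{pr}(\mathfrak m,\mathfrak g_0)$.

**Theorem A.** *Up to the Weyl group and permutations of the three factors (which permute the $s_i$), there are exactly six parabolics. They are listed below with the names used in* [EKT]*. Put $d=z_1-z_2-z_3$. Then*
$$\operatorname{pr}(\mathfrak g_{\le k})=\mathfrak g\iff k\ge d,$$
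*and $\operatorname{pr}(\mathfrak g_{\le k})$ is infinite-dimensional when $-1\le k<d$.*

| Row | Name | $(z_1,z_2,z_3)$ | Depth | $\dim\mathfrak g_0,\ \dim\mathfrak g_{-1},\dots$ | $\mathfrak g_0$ | $d$ |
|---|---|---|---|---|---|---|
| 1 | $\mathfrak p_1^{\rm I}$ | $(1,0,0)$ | 2 | $7\vert0,\ 0\vert4,\ 1\vert0$ | $\mathfrak{co}(4)$ | $1$ |
| 2 | $\mathfrak p_2^{\rm I}$ | $(\frac12,\frac12,0)$ | 1 | $5\vert4,\ 2\vert2$ | $\mathfrak{gl}(2\vert1)$ | $0$ |
| 3 | $\mathfrak p_{12}^{\rm I}$ | $(\frac32,\frac12,0)$ | 3 | $5\vert0,\ 1\vert2,\ 0\vert2,\ 1\vert0$ | $\mathfrak{gl}(2)\oplus\mathbb C$ | $1$ |
| 4 | $\mathfrak p_{23}^{\rm I}$ | $(1,\frac12,\frac12)$ | 2 | $3\vert2,\ 2\vert2,\ 1\vert1$ | $\mathfrak{gl}(1\vert1)\oplus\mathbb C$ | $0$ |
| 5 | $\mathfrak p_{123}^{\rm I}$ | $(2,\frac12,\frac12)$ | 4 | $3\vert0,\ 2\vert1,\ 0\vert2,\ 0\vert1,\ 1\vert0$ | $\mathbb C^3$ | $1$ |
| 6 | $\mathfrak p_{123}^{\rm IV}$ | $(1,1,1)$ | 3 | $3\vert0,\ 0\vert3,\ 3\vert0,\ 0\vert1$ | $\mathbb C^3$ | $-1$ |

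*Proof of the classification.* A positive system is defined by a real regular element $\sum h_iH_i$. After sign changes and a permutation, $h_1\ge h_2\ge h_3>0$. This fixes the sign of every root except $\pm\gamma_1$. So there are two simple systems,
$$\mathrm I:\ \gamma_1,\ 2\varepsilon_2,\ 2\varepsilon_3,\qquad\qquad \mathrm{IV}:\ -\gamma_1,\ -\gamma_2,\ -\gamma_3 .$$
The systems II and III of [EKT] are permutations of I.

On system I, the element $Z$ takes the values $d,\,2z_2,\,2z_3$. Up to exchanging the last two factors, the possible crossings give rows 1–5. On system IV, one, two and three crosses give rows 2, 4 and 6.

The even roots have degrees $\pm2z_i$ and the odd roots have degrees $\pm z_1\pm z_2\pm z_3$. This gives the dimensions, and $\mathfrak g_0$ is read off from the uncrossed roots. The six algebras $\mathfrak p$ have different superdimensions, except in rows 5 and 6. There $[\mathfrak p,\mathfrak p]$ is nilpotent of step $4$ and $3$ respectively. ∎

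In every row $z_1\ge z_2\ge z_3\ge0$, and therefore
$$\gamma_1(Z)=d,\qquad \gamma_2(Z)\le-|d|,\qquad\gamma_3(Z)\le-|d| .\tag{2}$$

## 3. The key lemma

Put
$$f_1=xyy,\qquad f_2=yxy,\qquad f_3=yyx,\qquad w=yyy,$$
so that $f_i$ has weight $\gamma_i$. The $f_i$ generate the subalgebra
$$\mathfrak n=\langle f_1,f_2,f_3,Y_1,Y_2,Y_3,w\rangle .$$
By (1), its only nonzero brackets are
$$[f_i,f_j]=s_kY_k\quad(\{i,j,k\}=\{1,2,3\}),\qquad [Y_i,f_i]=w .\tag{3}$$
In particular $f_i^2=0$ in every module. From the $\mathfrak g_{\bar0}$-module structure of $\mathfrak g$ we have
$$\bigcap_i\,[Y_i,\mathfrak g]=\mathbb Cw,\qquad \mathfrak a:=\bigcap_i\ker(\operatorname{ad}Y_i)=\langle Y_1,Y_2,Y_3,w\rangle.\tag{4}$$

**Lemma 1.** *Let $L$ be a $\mathfrak g$-module containing the adjoint module $\mathfrak g$. Let $v\in L$ have weight $\mu\notin\{\gamma_1,\gamma_2,\gamma_3\}$, and suppose $\mathfrak nv\subset\mathfrak g$. Then $\mathfrak n(v-u)=0$ for some $u\in\mathfrak g^\mu$.*

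*Proof.* We may assume $\mathfrak nv\ne0$, and we may change $v$ by elements of $\mathfrak g^\mu$.

*Step 1: $\mu\in\Delta\cup\{0\}$.* Some $f_iv$ is a nonzero element of $\mathfrak g$, of weight $\delta=\mu+\gamma_i$. If $\delta=0$, then $\mu=-\gamma_i$ is a root. Otherwise $\delta$ is a root. Since $f_i(f_iv)=0$, (R1) gives $\delta+\gamma_i\notin\Delta\cup\{0\}$. By (R2), $\mu=\delta-\gamma_i\in\Delta\cup\{0\}$.

*Step 2: we can arrange $Y_1v=Y_2v=Y_3v=0$.* Suppose first that $\mu=2\varepsilon_i$. For $j\ne i$ we have $Y_jv=0$, because $2\varepsilon_i-2\varepsilon_j$ is not a root. So $Y_iv\in\mathfrak h$ is killed by both these $Y_j$, and is a multiple of $H_i$. Subtracting a multiple of $X_i$ from $v$ makes it zero.

Otherwise Step 1 gives $\mu(H_i)\le1$ for all $i$. Treat $i=1,2,3$ in turn, assuming $Y_jv=0$ for $j<i$. Then $Y_iv$ lies in
$$K=\{u\in\mathfrak g:[Y_j,u]=0\text{ for all }j<i\},$$
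which is stable under $\mathfrak h$ and under the $i$-th $\mathfrak{sl}_2$. The $H_i$-weight of $Y_iv$ is negative. In a finite-dimensional $\mathfrak{sl}_2$-module, every vector of negative weight is in the image of $Y$. Hence $Y_iv=[Y_i,u]$ for some $u\in K\cap\mathfrak g^\mu$, and we replace $v$ by $v-u$.

*Step 3.* Now $wv=Y_i(f_iv)$ for each $i$, so $wv=cw$ for some $c\in\mathbb C$ by (4). Put $u_i=f_iv-cf_i\in\mathfrak g$. Then
$$[Y_j,u_i]=\delta_{ij}(wv-cw)=0,$$
so $u_i\in\mathfrak a$. Next,
$$0=s_3Y_3v=f_1f_2v+f_2f_1v=2cs_3Y_3+[f_1,u_2]+[f_2,u_1].$$
The last two terms lie in $\mathbb Cw$, so $c=0$.

Thus the weight vector $f_iv$ is a multiple of one of $Y_1,Y_2,Y_3,w$. It is not a nonzero multiple of $Y_i$, because $f_i^2=0$ and $[f_i,Y_i]\neq0$. It is not a nonzero multiple of $Y_j$ with $j\ne i$, because then $\mu=-2\varepsilon_j-\gamma_i=\gamma_k$, where $k$ is the third index. So $f_iv=c_iw$, with $c_i=0$ unless $\mu=-2\varepsilon_i$. By (3), every $f_i$ kills $v+\sum_j c_jY_j$. ∎

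## 4. The prolongations

Fix any row of the table.

**Proposition 2.** *Let $L$ be a transitive extension of $\mathfrak m$ that contains $\mathfrak g$ as a proper graded subalgebra. Then $L_d\setminus\mathfrak g$ contains an odd vector of weight $\gamma_i$ for some $i$, and $\dim L=\infty$.*

*Proof.* For $j\ge0$, transitivity gives an $\mathfrak h$-equivariant embedding $L_j\hookrightarrow\operatorname{Hom}(\mathfrak g_{-1},L_{j-1})$. By induction, each $L_j$ is a finite-dimensional sum of weight spaces, and a vector of weight $\mu$ has degree $\mu(Z)$ and parity $\mu(H_1)\bmod2$.

The $Y_i$ have degree $\le0$, so they preserve the finite-dimensional spaces $L_{\le j}$. They span the even part of $\mathfrak n$. By the Poincaré–Birkhoff–Witt theorem, a nonzero weight vector of $L/\mathfrak g$ therefore generates a finite-dimensional $\mathfrak n$-module. In this module choose a nonzero weight vector with the least eigenvalue of $H_1+H_2+H_3$. It is killed by $\mathfrak n$. Lift it to a weight vector $v\in L\setminus\mathfrak g$. Then $\mathfrak nv\subset\mathfrak g$ and $\deg v\ge0$.

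Suppose that the weight of $v$ is none of the $\gamma_i$. By Lemma 1 we may assume $[\mathfrak n,v]=0$. We show that $[\mathfrak m,v]=0$, which contradicts transitivity.

The vector $e=yxx$ has weight $-\gamma_1$ and degree $-d$. By (2) and $z_i\ge 0$, all other root vectors outside $\mathfrak n$ have degree $\ge0$. So if $d\le0$, then $\mathfrak m\subset\mathfrak n$ and we are done.

If $d=1$, then $\mathfrak m\subset\mathfrak k+\mathbb Ce$, where $\mathfrak k=\langle f_2,f_3,Y_1,Y_2,Y_3,w\rangle\subset\mathfrak n$. We have $[e,e]=0$, and the only nonzero brackets of $e$ with this basis of $\mathfrak k$ are
$$[Y_2,e]=f_3,\qquad[Y_3,e]=f_2,\qquad[w,e]=-s_1Y_1 .\tag{5}$$
So $e$ normalizes $\mathfrak k$, and $u=[e,v]$ commutes with $\mathfrak k+\mathbb Ce$. Since $\deg u\ge-1$, transitivity gives $u\in\mathfrak g_{-1}$. By (4) and (5), $u\in\mathbb CY_1$. But $Y_1$ has degree $-2z_1\le-2$. Hence $u=0$, and $v$ commutes with $\mathfrak m$.

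Therefore $v$ has weight $\gamma_i$ for some $i$, and so it is odd. Its degree $\gamma_i(Z)$ is nonnegative, so it equals $d$ by (2). Finally, the class of $v$ in $L/\mathfrak g$ is killed by $Y_i$ and has $H_i$-weight $+1$. No finite-dimensional $\mathfrak{sl}_2$-module contains such a vector. ∎

*End of the proof of Theorem A.* Let $L=\operatorname{pr}(\mathfrak g_{\le k})$, which contains $\mathfrak g$. If $k\ge d$, then $L_d=\mathfrak g_d$, so $L=\mathfrak g$ by Proposition 2.

Now let $-1\le k<d$. Then $k\le0$, so $\mathfrak g_{\le k}$ is a subalgebra. We show that it does not depend on the parameter $a$. (For the contact grading this is visible in [EKT, §4.1] and [LL].)

The roots $\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3$ have degree at least $d$. So the odd part of $\mathfrak g_{\le k}$ lies in $y\otimes\mathbb C^2\otimes\mathbb C^2$. There the bracket (1) involves only $s_1$, because $\eta(y,y)=0$. Hence all the algebras
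$$\Gamma(s_1,\,t,\,-s_1-t),\qquad t\ne0,-s_1,$$
graded by $Z$, have the same part of degree $\le k$, and all embed in $L$. They have the same dimension as $\mathfrak g$, but by (Iso) only finitely many are isomorphic to $\mathfrak g$. So $L\ne\mathfrak g$, and $\dim L=\infty$ by Proposition 2. ∎

## 5. The geometries

We work with complex analytic supermanifolds. Let $G$ be the Lie supergroup with Lie superalgebra $\mathfrak g$ and underlying group $SL_2^3$. Let $P$ and $G_0$ be the connected subgroups corresponding to $\mathfrak p$ and $\mathfrak g_0$. Put $M=G/P$, with base point $o$. Its underlying manifold is a product of projective lines. Let $\mathcal D\subset TM$ be the $G$-invariant distribution with fibre $\mathfrak g_{-1}$ at $o$.

The six geometries of [EKT] consist of $\mathcal D$ and the following $G$-invariant data.

* **Row 6**, $M^{3|4}_\diamond$. There are no further data.

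* **Row 2**, $M^{2|2}$. The cone field whose fibre at $o$ is
$$\mathcal V=G_0[Y_1]\cup G_0[Y_2]\subset\mathbb P(\mathfrak g_{-1}).$$

* **Row 4**, $M^{3|3}$. The cone field whose fibre at $o$ is
$$\mathcal W=G_0[\pi]\subset\mathbb P(\operatorname{End}\mathfrak g_{-1}),$$
where $\pi$ is the projection of $\mathfrak g_{-1}$ onto its even part. In [EKT] an invariant splitting of $\mathcal D$ is also fixed. Our proof applies with or without it.

* **Rows 1, 3, 5**, $M^{1|4}$, $M^{2|4}$, $M^{3|4}$. The reduction $F_1\subset\mathrm{Fr}_1$ of the first prolonged frame bundle from $\operatorname{pr}_1(\mathfrak m)$ to $\mathfrak g_1$.

We recall the meaning of the last item [T, Z, KST]. The bundle $\mathrm{Fr}_0\to M$ consists of the graded isomorphisms $\mathfrak m\to\operatorname{gr}TM$, and has a standard point $\tilde o$ over $o$. The tangent space at $\tilde o$ has a filtration $T^j$ with associated graded space $\mathfrak m\oplus\operatorname{pr}_0(\mathfrak m)$. A point of $\mathrm{Fr}_1$ over $\tilde o$ is a normalized family of lifts $\mathfrak g_j\to T^j/T^{j+2}$, $j<0$. These families form an affine space over $\operatorname{pr}_1(\mathfrak m)$. The reduction $F_1$ is a $G$-invariant subbundle whose fibre over $\tilde o$ is a coset of $\mathfrak g_1$.

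The automorphism supergroup of a geometry is the Harish-Chandra pair formed by its group of automorphisms and its complete infinitesimal symmetries. Since $M$ is compact, every global vector field is complete.

**Theorem B.** *For every $a\ne0,-1$ and each of the six geometries:*

1. *The infinitesimal symmetries over any nonempty connected open subset of $M$ form exactly $\mathfrak g$.*
2. *The global infinitesimal symmetries of $(M,\mathcal D)$ alone form exactly $\mathfrak g$.*
3. *The automorphism supergroup of the geometry, and also that of $(M,\mathcal D)$, has dimension $(9|8)$. Its identity component is the quotient of $G$ by a finite central subgroup.*

Part 2 is consistent with the infinite-dimensional symmetry algebras of $\mathcal D$ listed in [EKT], which consist of local fields. For related results on global vector fields in the orthosymplectic series, see [V].

### From germs to graded algebras

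We use the standard description of Tanaka's flat model [T, Y], and include the argument. Identify a neighbourhood of $o$ with the nilpotent supergroup $\exp\mathfrak m$. On it $Z$ generates the weighted dilations. Say that a vector field $v$ has degree $j$ if $[Z,v]=jv$.

The algebra $\mathfrak m$ acts by the right-invariant fields. The left-invariant fields have negative degrees; those of degree $-1$ span $\mathcal D$ and generate the rest. The left-invariant and the right-invariant fields are each other's centralizers. Every nonzero germ of a vector field at $o$ has a *leading term*, the nonzero component of lowest degree in its Taylor series.

**Lemma 3.** *Let $\mathfrak s\supsetneq\mathfrak g$ be a Lie superalgebra of germs at $o$ of symmetries of $\mathcal D$. Then $\dim\mathfrak s=\infty$ and $d\ge0$. Moreover, some odd $S\in\mathfrak s$ has a leading term $v\notin\mathfrak g$ of degree $d$ and weight $\gamma_i$, for some $i$.*

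*Proof.* The leading terms of elements of $\mathfrak s$ span a graded Lie superalgebra $L\supset\mathfrak g$. It preserves $\mathcal D$, since $\mathcal D$ is invariant under dilations.

Let $u\in L_j$ with $j<0$, and let $\xi$ be a left-invariant field of degree $-1$. Then $[u,\xi]$ is a section of $\mathcal D$ of degree at most $-2$, so it is zero. Thus $u$ is right-invariant, and $L_{<0}=\mathfrak m$. A homogeneous field commuting with $\mathfrak m$ is left-invariant, so it has negative degree. Hence $L$ is a transitive extension of $\mathfrak m$.

If $L=\mathfrak g$, then subtracting leading terms finitely many times reduces any element of $\mathfrak s$ to zero, so $\mathfrak s=\mathfrak g$. Therefore $L\ne\mathfrak g$, and Proposition 2 applies. ∎

### Proof of Theorem B

*Part 1.* Let $\mathfrak s\supset\mathfrak g$ be the algebra of germs at $o$ of symmetries of the geometry. It suffices to prove $\mathfrak s=\mathfrak g$. Indeed, by homogeneity a symmetry then agrees near each point with a unique element of $\mathfrak g$, and this element is locally constant.

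Suppose $\mathfrak s\ne\mathfrak g$, and take $S$ and $v$ from Lemma 3. **Row 6** is excluded at once, because $d=-1$.

In rows 2 and 4 we have $d=0$. So $S$ vanishes at $o$ and acts on the fibre $\mathcal D_o=\mathfrak g_{-1}$ as $\operatorname{ad}v$. By transitivity we may identify $v$ with this odd endomorphism. It must be tangent to the fibre of the cone field.

**Row 4.** Tangency to $\mathcal W$ at $[\pi]$ means $[v,\pi]\in[\mathfrak g_0,\pi]+\mathbb C\pi$. Taking odd parts gives $[v-u,\pi]=0$ for some odd $u\in\mathfrak g_0$. An odd endomorphism that commutes with the projection onto the even part is zero. So $v=u\in\mathfrak g$, a contradiction.

**Row 2.** Here $\gamma_3(Z)=-1$. Exchanging the first two factors if necessary, we may assume that $v$ has weight $\gamma_1$. We have $\mathfrak g_{-1}=\langle Y_1,Y_2,f_3,w\rangle$. Its endomorphisms of weight $\gamma_1$ form a plane, spanned by the two matrix units
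$$Y_1\mapsto w\qquad\text{and}\qquad E:\ f_3\mapsto Y_2 .$$
The linearly independent endomorphisms $f_1$ and $v$ lie in this plane and are tangent to $\mathcal V$. Hence so is $E$.

In the affine chart centred at $[Y_1]$, take coordinates $t,\xi,\zeta$ dual to $Y_2,f_3,w$. Since $[\mathfrak g_0,Y_1]=\langle Y_1,f_3,w\rangle$, in this chart $\mathcal V$ is a graph $t=c\,\xi\zeta$ for some constant $c$. The field induced by $E$ is $\pm\xi\partial_t$. It sends $t-c\,\xi\zeta$ to $\pm\xi$, which does not vanish on the graph. This is a contradiction.

**Rows 1, 3, 5.** Here $d=1$, so the lift of $S$ to $\mathrm{Fr}_0$ vanishes at $\tilde o$. Its linearization there is induced by $\operatorname{ad}S$. It raises the filtration $T^j$ by one and induces $\operatorname{ad}v$ on the associated graded space. So on the fibre of $\mathrm{Fr}_1$ over $\tilde o$, the field $S$ acts as the infinitesimal translation by $\pm v\in\operatorname{pr}_1(\mathfrak m)$. This is tangent to a coset of $\mathfrak g_1$ only if $v\in\mathfrak g_1$, a contradiction.

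*Part 2.* The tangent sheaf of $M$ has a finite filtration whose quotients are holomorphic vector bundles on the compact underlying manifold. So the global symmetries of $\mathcal D$ form a finite-dimensional algebra containing $\mathfrak g$. By Lemma 3 and homogeneity, their germs at every point lie in $\mathfrak g$. Since $M$ is connected, this algebra is $\mathfrak g$.

*Part 3.* Let $A$ be the automorphism group of the geometry or of $(M,\mathcal D)$. It acts on the global symmetries, so parts 1 and 2 give a homomorphism $A\to\operatorname{Aut}\mathfrak g$.

Let $\psi$ lie in its kernel. The underlying map of $\psi$ commutes with $SL_2^3$ on a product of projective lines, so it is the identity. Let $F$ be a function germ at a point $p$. For every $D\in U(\mathfrak g)$, the function
$$D(\psi^*F-F)=\psi^*(DF)-DF$$
has value zero at $p$. Since $\mathfrak g$ spans the tangent sheaf, all Taylor coefficients of $\psi^*F-F$ vanish. Thus $\psi$ is the identity.

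So $A$ is a subgroup of $\operatorname{Aut}\mathfrak g$ containing the image of $SL_2^3$. By (Iso), it is a Lie group with this image as its identity component. The kernel of $SL_2^3\to\operatorname{Aut}\mathfrak g$ is finite and central in $G$. Hence the supergroup $(A,\mathfrak g)$ has dimension $(9|8)$, and its identity component is the quotient of $G$ by that kernel. ∎

**Remark.** In [EKT, §§4.1, 4.3] the first-order reductions are also encoded by linear differential equations on contact fields whose solution space is $\mathfrak g$. The symmetries in that formulation form the normalizer of $\mathfrak g$. Lemma 3 shows that, in every row, $\mathfrak g$ is its own normalizer among the local symmetries of $\mathcal D$. Indeed, $[H_i,S]\in\mathfrak g$ would force $v=[H_i,v]\in\mathfrak g$.
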